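\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Lower bound theorems]{Lower bound theorems for local $h$-polynomials and local $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polytopes, triangulations, Ehrhart theory}

\begin{abstract}
Katz and Stapledon proved that the relative local $h$-polynomials of a regular subdivision of a polytope are unimodal, and deduced a lower bound theorem for local $h^*$-polynomials. We go further in both directions. For every triangulation of a polytope, regular or not, we prove a lower bound theorem for all relative local $h$-polynomials. For triangulations of a simplex we prove two further unimodality inequalities, which answers a question of Athanasiadis for simplices with at most nine vertices. For lattice polytopes we prove a sharp bound that contains both the theorem of Katz and Stapledon and Hibi's lower bound theorem.
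\end{abstract}

\maketitle

\section{Introduction}

The $h$-polynomial of a polyhedral subdivision $\cS$ of a polytope $P$ splits into contributions from the faces of $P$. The contribution of $P$ itself is Stanley's \define{local $h$-polynomial} \cite{Sta92}. More generally, a cell $F$ of $\cS$ and a face $Q$ of $P$ containing $F$ determine a \define{relative local $h$-polynomial}
\[
l_P(\cS,Q,F;t)=l_0+l_1t+\dots+l_nt^n,\qquad n=\dim Q-\dim F,
\]
whose coefficients are non-negative and satisfy $l_i=l_{n-i}$. Katz and Stapledon \cite[Theorem~6.1]{KS} proved that they are unimodal when $\cS$ is rational and regular, and Karu \cite{Kar19} removed the first hypothesis. The second supplies the ample class in the hard Lefschetz theorem, and little is known without it. Athanasiadis \cite[Question~3.5]{Ath} asked whether the local $h$-polynomial is unimodal for all vertex-induced triangulations of a simplex, a class that contains the geometric ones. The best result we know is due to Larson and Stapledon \cite[Theorem~1.3]{LS}. They prove $l_1\le l_2$ for these triangulations, which settles the question for simplices with at most five vertices.

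Our first result holds for all polytopes and reaches all coefficients.

\begin{theorem}\label{t:A}
Let $\cS$ be any triangulation of a polytope $P$, and let $F\subseteq Q$ be as above, with $n\ge2$. Then
\[
l_0\le l_1\le l_i\qquad\text{for }1\le i\le n-1 .
\]
In particular, $l_P(\cS,Q,F;t)$ is unimodal if $n\le5$.
\end{theorem}

For simplices we can go two steps further.

\begin{theorem}\label{t:B}
Let $l_0+\dots+l_nt^n$ be the local $h$-polynomial of a vertex-induced triangulation of a simplex with $n$ vertices. Then
\[
l_2\le l_i\quad\text{for }2\le i\le n-2,\qquad\text{and}\qquad l_3\le l_4\quad\text{if }n\ge7 .
\]
For $1\le n\le9$, the local $h$-vectors of such triangulations are exactly the symmetric unimodal integer vectors $(l_0,\dots,l_n)$ with $l_0=0$.
\end{theorem}

A $d$-dimensional lattice polytope $P\subseteq\R^d$ has a \define{local $h^*$-polynomial} $l^*(P;t)=l_1^*t+\dots+l_d^*t^d$. Write $\iota(Q)$ for the number of lattice points in the relative interior of a polytope $Q$. The lower bound theorem of Katz and Stapledon \cite[Theorem~7.20]{KS} says that $l_i^*\ge l_1^*=\iota(P)$ for all $i$. Unimodality fails in general, although it has been announced for polytopes with the integer decomposition property \cite{APPS} (see also the discussion in \cite{LS}). When $P$ has no interior lattice point, the bound says only that $l_i^*\ge0$. In every other case we improve it.

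\begin{theorem}\label{t:C}
Suppose that $\iota(P)>0$, and let $b(P)$ be the number of lattice points lying on faces of $P$ of codimension at least two. Then
\[
l_i^*\ \ge\ l_1^*+b(P)-(d+1)\qquad\text{for }2\le i\le d-1 .
\]
\end{theorem}

Here $b(P)\ge d+1$, because the vertices are counted. Equality holds at $i=2$ for every reflexive polytope. For the fourth dilate of the standard tetrahedron, for instance, the bound rises from $1$ to the true value $19$. The theorem also implies Hibi's inequalities $h_1^*\le h_i^*$ \cite{Hib}. A finer version is Theorem~\ref{t:refined}.

The statement one would most like is that relative local $h$-polynomials are unimodal for all polyhedral subdivisions. We do not prove this. As far as we know, it remains open for triangulations of a simplex with ten or more vertices, and we do not know whether Theorem~\ref{t:A} holds for non-simplicial subdivisions.

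The three proofs are independent. For Theorem~\ref{t:A}, a Dirichlet energy takes the place of the Hodge--Riemann form. We factor it through each intermediate degree using a Lefschetz operator with matrix coefficients. Theorem~\ref{t:B} rests on the characteristic $2$ method of Papadakis and Petrotou \cite{PP} and Karu and Xiao \cite{KX}, as adapted to local face modules in \cite{LS}. What we add is a treatment of the monomials that this method does not detect. Theorem~\ref{t:C} is a short deduction from the subdivision formula of \cite{KS}.

\subsection{Organization of the paper}
Section~\ref{s:rings} realizes relative local $h$-polynomials as Hilbert series, and Section~\ref{s:lower} proves Theorem~\ref{t:A}. Section~\ref{s:simplex} treats triangulations of simplices. Section~\ref{s:ehrhart} is devoted to Ehrhart theory.

\medskip\noindent
{\it Notation and conventions.}
We set $\dim\emptyset=-1$, and we compare polynomials coefficient by coefficient. The degree $i$ part of a graded module $M$ is $M^i$, and linear forms have degree $1$. For a face $G$ of a simplicial complex, $x^G=\prod_{j\in G}x_j$. Our $g$- and $h$-polynomials of posets are those of \cite[Section~3]{KS}.

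\section{Local $h$-polynomials and face rings}\label{s:rings}

In this section, we describe the relative local $h$-polynomials of a triangulation algebraically. For simplices such a description goes back to Stanley \cite{Sta92}. The general case is implicit in \cite{KS,Kar19}, and we include a proof.

Let $\cS$ be a polyhedral subdivision of $P$, and let $\sigma(F)$ be the smallest face of $P$ containing the cell $F$. By \cite[Remark~4.2]{KS}, the relative local $h$-polynomials are determined by
\begin{equation}\label{e:rec}
h(\lk_{\cS|_Q}(F);t)=\sum_{\sigma(F)\subseteq Q'\subseteq Q}l_P(\cS,Q',F;t)\,g([Q',Q];t).
\end{equation}
Since $l_P(\cS,Q,F;t)$ depends only on $\cS|_Q$ and $F$, it is enough to study $l_P(\cS,F;t):=l_P(\cS,P,F;t)$.

Now let $\cS$ be a triangulation. Let $N$ be the quotient of the span of $P\times\{1\}$ by the span of $F\times\{1\}$, so that $\dim N=n=\dim P-\dim F$. The cones over the cells containing $F$ project to a simplicial fan $\Sigma$ in $N$. Its support $C$ is the image of the cone over $P$. Thus $C$ is convex, and $C=N$ if and only if $\sigma(F)=P$.

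We identify the face ring $\R[\Sigma]$ with the ring of continuous conewise polynomial functions on $C$. Let $I$ be the ideal of functions vanishing on $\partial C$, and put
\[
H=\R[\Sigma]/N^*\R[\Sigma],\qquad L=\text{the image of $I$ in $H$}.
\]

\begin{proposition}\label{p:hilb}
The Hilbert series of $L$ is $l_P(\cS,F;t)$.
\end{proposition}

\begin{proof}
We use sheaves on the fan of faces of the cone over $P$ \cite{BBFK,BL}. Such a sheaf assigns to each face $Q$ a graded module $\cM(Q)$ over the ring $R_Q$ of polynomial functions on the span of $Q\times\{1\}$, with compatible restriction maps. Let $\cM(\partial Q)$ be the inverse limit over the proper faces of $Q$, and let a bar denote reduction modulo linear functions. The sheaf is \emph{pure} if each $\cM(Q)$ is free of finite rank and surjects onto $\cM(\partial Q)$.

For each face $Q_0$ there is a pure sheaf $\cL_{Q_0}$ which vanishes on faces not containing $Q_0$, has value $R_{Q_0}$ at $Q_0$, and satisfies
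\begin{equation}\label{e:min}
\overline{\cL_{Q_0}(Q)}\xrightarrow{\ \sim\ }\overline{\cL_{Q_0}(\partial Q)}\qquad\text{for }Q\supsetneq Q_0 .
\end{equation}
Every pure sheaf is a direct sum of shifts of these \cite[Section~2]{BBFK}. By Karu's hard Lefschetz theorem \cite{Kar04}, $\overline{\cL_{Q_0}(Q)}$ has Hilbert series $g([Q_0,Q];t)$.

Let $\cM(Q)$ be the face ring of the closed star of $F$ in $\cS|_Q$, or zero if $F\not\subseteq Q$. Stars are Cohen--Macaulay, and restriction to a subcomplex is surjective, so $\cM$ is pure. The Hilbert series of $\overline{\cM(Q)}$ is $h(\lk_{\cS|_Q}(F);t)$. Comparing with \eqref{e:rec} and inducting on $Q$, we see that $\cL_Q$ occurs in $\cM$ with graded multiplicity $l_P(\cS,Q,F;t)$.

Consider the image in $\overline{\cM(P)}$ of the kernel of $\cM(P)\to\cM(\partial P)$. A summand $\cL_Q$ with $Q\ne P$ contributes nothing to it, by \eqref{e:min}, and each summand $\cL_P$ contributes one dimension. So this image has Hilbert series $l_P(\cS,F;t)$. Finally, a splitting of the projection onto $N$ identifies $\cM(P)$ with $R_F\otimes\R[\Sigma]$, where $R_F$ is the ring of polynomials on the span of $F\times\{1\}$. The kernel becomes $R_F\otimes I$. Hence $\overline{\cM(P)}=H$, and the image is $L$.
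\end{proof}

\section{A lower bound theorem for triangulations}\label{s:lower}

In this section, we prove Theorem~\ref{t:A}. We keep the notation of Section~\ref{s:rings} and assume $n\ge2$.

Suppose that $C\ne N$. Then $\Sigma$ is the cone over a simplicial ball and $I^0=0$. By Hochster's theorem \cite[Theorem~II.7.3]{Sta96}, $I$ is the canonical module of $\R[\Sigma]$. So there is a linear map $\deg\colon I^n\to\R$, vanishing on $N^*I$, such that multiplication gives perfect pairings
\[
H^k\times(I/N^*I)^{n-k}\to\R .
\]

\begin{lemma}\label{l:energy}
If $C\ne N$, there is a class $\kappa\in H^{n-2}$ such that $\deg(\kappa u^2)\ge0$ for all $u\in I^1$, with equality only if $u$ is zero in $H$.
\end{lemma}

\begin{proof}
Fix an inner product on $N$, with standard Gaussian measure $\gamma$. For $\psi\in I^2$, set
\[
\lambda(\psi)=\int_C\bigl(\tfrac12\nabla^2\psi-\psi\bigr)\,d\gamma ,
\]
where the Laplacian $\nabla^2$ is taken on each maximal cone separately. If $u\in\R[\Sigma]^1$ and $v\in I^1$, then both are linear on each cone, so
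\[
\lambda(uv)=\int_C\bigl(\langle\nabla u,\nabla v\rangle-uv\bigr)\,d\gamma .
\]
Extended by zero, $v$ is a Lipschitz function on $N$. Integration by parts gives $\int\langle e,\nabla v\rangle\,d\gamma=\int\langle e,x\rangle v\,d\gamma$ for $e\in N$. That is, $\lambda$ vanishes on $N^*I^1=(N^*I)^2$. By duality, $\lambda(\psi)=\deg(\kappa\psi)$ for some $\kappa\in H^{n-2}$.

The convex cone $C$ lies in a closed half-space. Let $\rho$ be the reflection in its boundary. Extend $u\in I^1$ by zero, and put $\tilde u=u-u\circ\rho$. Then $\tilde u$ is Lipschitz with mean zero, and
\[
2\lambda(u^2)=\int_N\bigl(|\nabla\tilde u|^2-\tilde u^2\bigr)\,d\gamma .
\]
By the Gaussian Poincar\'e inequality (see \cite[Section~4.1]{BGL}), this is non-negative, and the Hermite expansion shows that it vanishes only when $\tilde u$ is linear. In that case $u=\tilde u|_C$ is zero in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
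We may assume $Q=P$. If $\sigma(F)=P$, then $l_P(\cS,F;t)$ is the $h$-polynomial of a simplicial sphere, which is unimodal by the $g$-theorem \cite{Adi,PP}. So assume $C\ne N$. Then $l_0=\dim L^0=0$.

Fix $1\le i\le n-1$, and let $\kappa$ be as in Lemma~\ref{l:energy}. Since $H$ is generated in degree one, we may write
\[
\kappa=\sum_{k=1}^rA_kB_k,\qquad A_k\in H^{i-1},\quad B_k\in H^{n-i-1}.
\]
Choose pairwise anticommuting real symmetric matrices $M_1,\dots,M_r$ of size $w=2^r$ with $M_k^2=1$. For example, take the Kronecker products
\[
M_k=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(k-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(r-k)} .
\]
We claim that
\[
\sum_kA_k\otimes M_k\colon\ L^1\otimes\R^w\longrightarrow L^i\otimes\R^w
\]
is injective. By Proposition~\ref{p:hilb}, this gives $wl_1\le wl_i$.

Let $u_1,\dots,u_w\in I^1$ represent an element of the kernel. Then $\sum_{k,a}(M_k)_{ca}A_ku_a=0$ in $H^i$ for each $c$. Pair this with $\sum_{k',b}(M_{k'})_{bc}B_{k'}u_b\in(I/N^*I)^{n-i}$ and sum over $c$. We obtain
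\[
0=\sum_{k,k'}\ \sum_{a,b}\,(M_{k'}M_k)_{ba}\,\deg(A_kB_{k'}u_au_b).
\]
If $k\ne k'$, the matrix $M_{k'}M_k$ is skew-symmetric while the last factor is symmetric in $a$ and $b$, so the inner sum vanishes. The terms with $k=k'$ add up to $\sum_a\deg(\kappa u_a^2)$. By Lemma~\ref{l:energy}, every $u_a$ is zero in $H$.
\end{proof}

\begin{remark}
Both tools have classical origins. The link between Hodge index inequalities and Poincar\'e inequalities goes back to Hilbert; see \cite{SvH}. Factoring forms by means of Clifford matrices is standard in the theory of matrix factorizations; see \cite{BH}.
\end{remark}

For a regular lattice subdivision, the vertical strips of the $r$-local $h^*$-diamonds are unimodal \cite[Theorem~9.4]{KS}. With the notation used there, part of this now extends to all lattice triangulations.

\begin{corollary}
For any lattice triangulation of a lattice polytope, the first entry of each vertical strip of each $r$-local $h^*$-diamond is a lower bound for the other entries of the strip.
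\end{corollary}

\begin{proof}
By \cite[Section~9.1]{KS}, the generating polynomial $1+uvw^2\sum h^*_{p,q,r}u^pv^qw^r$ of the diamonds is a non-negative combination of terms $u^pv^qw^{r+2}\,l_P(\cS,Q,F;uv)$ with $p+q+n=r+2$. Apart from the constant $1$, each term contributes to a single strip. If $\min(p,q)\ge2$, it contributes nothing to the ends of the strip. If $\min(p,q)=1$, it fills the strip with $l_0,\dots,l_n$. If $\min(p,q)=0$, then $F=\emptyset$, and it fills the strip with $l_1,\dots,l_{n-1}$. Now apply Theorem~\ref{t:A}.
\end{proof}

\section{Triangulations of simplices}\label{s:simplex}

In this section, we prove Theorem~\ref{t:B}. The letters $I$ and $L$ are given new, analogous meanings.

\subsection{Local face modules}

Let $V=\{1,\dots,n\}$. A \define{vertex-induced triangulation} of the simplex on $V$ is a simplicial complex $\Gamma$ with a non-empty subset $\sigma(j)\subseteq V$ for each vertex $j$, subject to the following condition. Put $\sigma(G)=\bigcup_{j\in G}\sigma(j)$. Then for each non-empty $U\subseteq V$, the complex $\Gamma_U=\{G\in\Gamma:\sigma(G)\subseteq U\}$ is a ball of dimension $|U|-1$ whose interior faces are those with $\sigma(G)=U$. The faces of $\Gamma_U$ with $|U|$ vertices are its facets, and we call those with $|U|-1$ vertices its \define{walls}. A monomial is interior if its support is an interior face.

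Fix $p\ge1$. Let $K=\mathbb F_2(b_J,a_{ij})$, with one indeterminate $b_J$ for each monomial $x^J$ of degree $p$ and one indeterminate $a_{ij}$ for each vertex $j$ and each $i\in\sigma(j)$. Put $a_{ij}=0$ for $i\notin\sigma(j)$, and set
\[
f=\sum_Jb_Jx^J,\qquad\theta_i=\sum_ja_{ij}x_j,\qquad A=K[\Gamma]/(\theta_1,\dots,\theta_n).
\]
Let $I\subseteq K[\Gamma]$ be the ideal spanned by the interior monomials. The \define{local face module} $L=L(\Gamma)$ is the image of $I$ in $A$. We use the following facts.
\begin{enumerate}
\item[(F1)] The vectors $(a_{ij})_i$, for $j$ in a face, are linearly independent, and $\dim L^s=l_s$ \cite[Section~4]{Sta92}. The monomials $x^G$ with $G$ interior span $L$ \cite[Section~2]{LS}.
\item[(F2)] The kernel of $I\to L$ is $\sum_i\theta_iI_i$, where $I_i$ is the ideal generated by the $x^G$ with $\sigma(G)\supseteq V\setminus\{i\}$ \cite[Corollary~1.3]{LPS}.
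\item[(F3)] There is a non-degenerate symmetric $K[\Gamma]$-invariant form $B$ on $L$ pairing $L^s$ with $L^{n-s}$. Let $u\in L^s$, let $y$ be a monomial of degree $n-2s$, and choose vertices $j_1,\dots,j_n$ with $i\in\sigma(j_i)$. Then
\[
\frac{\partial^n}{\partial a_{1j_1}\cdots\partial a_{nj_n}}B(u,yu)=B\bigl(u,\sqrt{x_{j_1}\cdots x_{j_n}y}\,\bigr)^2,
\]
where the root of a monomial that is not a square is zero \cite[Corollary~3.3]{LS}.
\end{enumerate}

\subsection{Covering monomials}

\begin{definition}
A vertex $j$ \define{meets} $S\subseteq V$ if $\sigma(j)\cap S\ne\emptyset$. For a monomial $y$, let $\nu(y,S)$ be the number of its factors $x_j$, with multiplicity, such that $j$ meets $S$. The set $S$ is \define{deficient} for $y$ if its \define{deficiency} $|S|-2\nu(y,S)$ is positive. We say that $y$ \define{covers} $U$ if no subset of $U$ is deficient, and that $y$ is \define{covering} if it covers $V$.
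\end{definition}

Non-zero covering monomials are interior. Let $D\subseteq L$ be their span. If $y$ covers $U$ and $y'$ covers a disjoint set $T$, then $yy'$ covers $U\cup T$.

For $G\in\Gamma_U$ and $S\subseteq U$, the vertices of $G$ not meeting $S$ form a face of $\Gamma_{U\setminus S}$. Therefore
\begin{equation}\label{e:hall}
\nu(x^G,S)\ \ge\ |S|-(|U|-|G|).
\end{equation}
In particular, if $R$ is a wall of $\Gamma_U$, the only possible deficient subset of $U$ for $x^R$ is the singleton $U\setminus\sigma(R)$. An interior wall covers $U$.

The next lemma abstracts the argument of \cite[Section~3]{LS}.

\begin{lemma}\label{l:visible}
If $p\le n-2s$, then $D^{n-s}\subseteq fL^{n-s-p}$.
\end{lemma}

\begin{proof}
The orthogonal complement of $fL^{n-s-p}$ in $L^s$ is the kernel of $f$. So let $u\in L^s$ satisfy $fu=0$, and let $z$ be a covering monomial of degree $n-s$. We must show that $B(u,z)=0$. By Hall's marriage theorem, $z^2=x_{j_1}\cdots x_{j_n}\,y\,x^{J_0}$, where $i\in\sigma(j_i)$, $x^{J_0}$ has degree $p$, and $y$ has degree $n-2s-p$. Applying (F3) to $B(u,yfu)=0$ gives
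\[
\sum_Jb_J\,B\bigl(u,\sqrt{x_{j_1}\cdots x_{j_n}yx^J}\,\bigr)^2=0 .
\]
The derivation $\partial/\partial b_{J_0}$ kills squares, so $B(u,z)^2=0$.
\end{proof}

\begin{lemma}\label{l:facet}
Let $V=U\sqcup T$ with $U\ne\emptyset$, and let $F$ be a facet of $\Gamma_U$.
\begin{enumerate}
\item In $A$, the monomial $x^F$ is a linear combination of monomials $x_jx^R$, where $R$ is a wall of $\Gamma_U$, the vertex $j$ meets $T$, and $U\subseteq\sigma(R)\cup\sigma(j)$.
\item Let $y$ be a monomial with $|T|=2\deg y+1\ge3$ for which no proper subset of $T$ is deficient. Then all the monomials $yx_jx^R$ are covering, so $yx^F\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a wall $R$ of $\Gamma_U$, let $\eta_R$ be a non-zero combination of the $\theta_i$, $i\in U$, that vanishes on the vertices of $R$. If $\sigma(R)=U\setminus\{i\}$, take $\eta_R=\theta_i$. By (F1), each facet of $\Gamma_U$ containing $R$ occurs in $\eta_Rx^R$ with non-zero coefficient. All other terms are monomials $x_jx^R$ as in (1). Modulo these terms, adjacent facets are therefore proportional, and a facet containing a boundary wall is zero. Every facet of a ball is joined to the boundary by a chain of adjacent facets, which proves (1).

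For (2), note that $x_jx^R$ covers $U$. So a set $S$ with $S\not\supseteq T$ is not deficient for $yx_jx^R$. If $S\supseteq T$, then $j$ and all factors of $y$ meet $S$, and
\[
2\nu(yx_jx^R,S)\ \ge\ 2\deg y+2+\bigl(|S\cap U|-1\bigr)=|S| .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:two}
We have $L^{n-1}=D^{n-1}$. If $n\ge4$, the following also hold.
\begin{enumerate}
\item Let $Z$ be an interior face with $n-2$ vertices such that $x^Z$ is not covering. Then $x^Z$ has exactly one deficient set $T$. It has three elements, and $Z=\{c\}\cup F$, where $T\subseteq\sigma(c)$ and $F$ is a facet of $\Gamma_{V\setminus T}$.
\item $L^{n-2}$ is spanned by covering monomials whose supports have at least $n-3$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because interior walls are covering. Let $T$ be deficient for $x^Z$, and put $\nu=\nu(x^Z,T)\ge1$. By \eqref{e:hall}, $2\nu<|T|\le\nu+2$. So $\nu=1$, $|T|=3$, and $Z$ has the stated form. For any $S$, at least $|S\setminus T|$ vertices of $F$ meet $S$, by \eqref{e:hall}, and $c$ meets $S$ if $S\cap T\neq\emptyset$. Hence no $S\ne T$ is deficient. Part (2) follows from (F1) and Lemma~\ref{l:facet} with $y=x_c$.
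\end{proof}

\subsection{Degree three}

In degree $n-3$ the covering monomials need not span. We handle the others using the Lefschetz property of the faces of codimension three.

\begin{proposition}\label{p:three}
If $n\ge7$ and $p=1$, then $fL^{n-4}=L^{n-3}$.
\end{proposition}

\begin{proof}
Let $\omega$ be a linear functional on $L^{n-3}$ that vanishes on $fL^{n-4}$. By Lemma~\ref{l:visible}, it vanishes on $D^{n-3}$. We must show that $\omega=0$. The first three steps prove the following.

\smallskip\noindent
{\bf Claim.} {\it Let $V=U\sqcup T$ with $|T|=3$, and let $c$ be a vertex with $T\subseteq\sigma(c)$. Then $\omega(x_cx^R)=0$ for every interior wall $R$ of $\Gamma_U$.}
\smallskip

Put $\Delta=\Gamma_U$ and $m=|U|\ge4$. A bar denotes restriction to $\Delta$, and $\Theta$ is the span of the $\theta_i$ with $i\in U$. The results above apply to $\Delta$, with the forms $\bar\theta_i$ and $\bar f$, after extension of scalars. Define a functional $w$ on $I(\Delta)^{m-1}$ by $w(z)=\omega(x_cz)$.

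\smallskip\noindent
{\it Step 1: relations satisfied by $w$.}
Let $y\in K[\Delta]$ be a monomial of degree $m-2$. We show that $w(\bar\eta y)=0$ in each of these cases:
\begin{enumerate}
\item[(a)] $y$ covers $U$, and $\eta\in\Theta$ or $\eta=f$;
\item[(b)] $y=x^Z$ for an interior face $Z$ of $\Delta$ with a deficient set $T'\subseteq U$, and $\eta$ is a combination of the $\theta_i$ with $i\in T'$;
\item[(c)] $y=x^Z$ with $\sigma(Z)=U\setminus\{i\}$, and $\eta=\theta_i$.
\end{enumerate}
In each case $\omega(\eta x_cy)=0$. So it suffices to check that $x_cx_jy$ is covering whenever $x_j$ occurs in $\eta$ and $j\notin\Delta$. Such a vertex $j$ meets $T$.

Every subset of $U$ that is deficient for $y$ has deficiency $1$ and is met by $j$. In case (a) there is no such subset, and in case (b) this is Lemma~\ref{l:two}(1). In case (c), $Z$ is an interior wall of $\Gamma_{U\setminus\{i\}}$, so $y$ covers $U\setminus\{i\}$, while $i\in\sigma(j)$.

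It follows that $x_jy$ covers $U$. Since $x_c$ covers the proper subsets of $T$, no $S\not\supseteq T$ is deficient for $x_cx_jy$. If $S\supseteq T$, then $2\nu(x_cx_jy,S)\ge4+(|S\cap U|-1)=|S|$.

\smallskip\noindent
{\it Step 2: on walls, $w$ agrees with a functional on $L(\Delta)$.}
Let $v_j=(a_{ij})_{i\in U}\in K^U$. We identify $\Theta$ with the dual of $K^U$, so that $\eta(v_j)$ is the coefficient of $x_j$ in $\eta$.

Let $Z$ be an interior face of $\Delta$ with $m-2$ vertices, and suppose that $\eta\in\Theta$ vanishes on the vertices of $Z$. If $x^Z$ has a deficient set $T'\subseteq U$, then $Z$ contains a facet of $\Gamma_{U\setminus T'}$, and (F1) forces $\eta$ to involve only the $\theta_i$ with $i\in T'$. So (a) or (b) applies, and $w(\bar\eta x^Z)=0$. As $\eta$ was arbitrary,
\[
\sum_{j:\ Z\sqcup\{j\}\in\Delta}w(x_jx^Z)\,v_j\ \in\ \operatorname{span}(v_j:j\in Z).
\]
For a wall $R$, define $\eta_R\in\Theta$ by $\eta_R(v)=\det\bigl((v_j)_{j\in R},v\bigr)$. There are no signs, as the characteristic is $2$. The last display gives $\sum_{R\supset Z}w(x^R)\eta_R=0$. So the coefficients $w(x^R)\eta_R$, for $R$ an interior wall, form an $(m-2)$-cycle of the pair $(\Delta,\partial\Delta)$ with coefficients in $\Theta$. Since $\Delta$ is an $(m-1)$-ball, this cycle is a boundary. That is, there are $\phi_F\in\Theta$, one for each facet $F$, with
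\[
\phi_F+\phi_{F'}=w(x^R)\,\eta_R\qquad\text{whenever }F\cap F'=R\text{ is a wall}.
\]
The facets containing a vertex $j$ are connected through walls containing $j$. So $\phi_F(v_j)$ is the same for all $F\ni j$. Let $\phi\in K[\Delta]^1$ be the linear form with these coefficients.

Let $\deg\colon I(\Delta)^m\to K$ be the usual degree map. It vanishes on $\bar\Theta I(\Delta)$ and sends $x^F$ to $1/\det(v_j)_{j\in F}$ (see \cite[Section~2]{KX} and \cite[Section~2.2]{LS}). Put $w'(z)=\deg(\phi z)$. If $R=F\cap F'$ and $F'=R\cup\{j\}$, then
\[
w'(x^R)=\deg\bigl((\phi+\bar\phi_F)x^R\bigr)=w(x^R)\,\eta_R(v_j)\deg(x^{F'})=w(x^R).
\]
Thus $w'$ and $w$ agree on squarefree monomials.

The functional $w'$ vanishes on $\bar\Theta I(\Delta)$. It also vanishes on $\bar\theta_ix^Z$ when $\sigma(Z)=U\setminus\{i\}$, by (c), because this element is a sum of squarefree terms. Modulo $\bar\Theta I_i(\Delta)$, the ideal $I_i(\Delta)$ is spanned by squarefree monomials: by (F1), a repeated variable can be traded for variables outside the support. Also $\bar\theta_i\bar\Theta I_i(\Delta)\subseteq\bar\Theta I(\Delta)$. Hence $w'$ vanishes on $\bar\theta_iI_i(\Delta)$. By (F2), it factors through $L(\Delta)^{m-1}$.

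\smallskip\noindent
{\it Step 3: $w'=0$.}
The difference $w-w'$ vanishes on squarefree monomials, and on the elements $\bar\eta y$ in (a) and (b) with $\eta\in\Theta$.

We first show that it vanishes on every monomial $x_qx^Z$ of degree $m-1$ that covers $U$ and has $q\in Z$. If $x^Z$ covers $U$, choose $\eta\in\Theta$ vanishing on $Z\setminus\{q\}$ but not at $q$, and use (a). Otherwise $q$ must be the unique vertex of $Z$ meeting the deficient set $T'$. Then take $\eta=\theta_i$ with $i\in T'$, and use (b). In both cases $\bar\eta x^Z$ is a non-zero multiple of $x_qx^Z$ plus squarefree terms.

Now let $y$ be a monomial of degree $m-2$ that covers $U$ and whose support $Y$ has at least $m-3$ vertices. For $j\notin Y$, the monomial $x_jy$ is zero, squarefree, or of the kind just treated. For $j\in Y$, choose $\eta\in\Theta$ vanishing on $Y\setminus\{j\}$ but not at $j$. Then (a) reduces $x_jy$ to the previous case. So $w$ and $w'$ agree on every $x_jy$, and (a) gives
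\[
w'(\bar fy)=w(\bar fy)=0 .
\]
These monomials $y$ span $L(\Delta)^{m-2}$, by Lemma~\ref{l:two}(2). Moreover $\bar fL(\Delta)^{m-2}=L(\Delta)^{m-1}$, by Lemmas~\ref{l:visible} and~\ref{l:two}. Hence $w'=0$, and the Claim follows.

\smallskip\noindent
{\it Step 4: the remaining faces.}
By (F1), it remains to show that $\omega(x^G)=0$ when $G$ is an interior face with $n-3$ vertices and $x^G$ is not covering. If $S$ is deficient and $\nu=\nu(x^G,S)$, then $2\nu<|S|\le\nu+3$ by \eqref{e:hall}. So $\nu$ is $1$ or $2$.

Suppose that every deficient set has $\nu=2$, and let $T$ be one of them. Then $|T|=5$, no proper subset of $T$ is deficient, and $G$ consists of two vertices together with a facet of $\Gamma_{V\setminus T}$. By Lemma~\ref{l:facet}(2), $x^G\in D$.

Otherwise some deficient set is met by a single vertex $c\in G$. Put $U=\sigma(G\setminus\{c\})$ and $T=V\setminus U$. Then $T\subseteq\sigma(c)$, and $|T|$ is $3$ or $4$. If $|T|=3$, the Claim applies. If $|T|=4$, then $G\setminus\{c\}$ is a facet of $\Gamma_U$, and Lemma~\ref{l:facet}(1) writes $x^G$ as a combination of monomials $x_cx_jx^R$. There are three cases for a non-zero such monomial.
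\begin{itemize}
\item If $\sigma(j)\cap T=\{t\}$, then $R\cup\{j\}$ is an interior wall of $\Gamma_{U\cup\{t\}}$, and the Claim applies.
\item If $|\sigma(j)\cap T|\ge2$ and $\sigma(R)=U$, then $x_cx_j$ covers $T$ and $x^R$ covers $U$. So the monomial is covering.
\item If $|\sigma(j)\cap T|\ge2$ and $\sigma(R)=U\setminus\{i\}$, then $i\in\sigma(j)$ and $R$ is a facet of $\Gamma_{U\setminus\{i\}}$. Each element of $T\cup\{i\}$ is met by $c$ or $j$, and each subset with at least three elements is met by both. Lemma~\ref{l:facet}(2), with $y=x_cx_j$, shows that the monomial lies in $D$.
\end{itemize}
In each case $\omega$ vanishes on the monomial, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Lemmas~\ref{l:visible} and~\ref{l:two} give $l_{n-2}\le l_{n-2-p}$ for $1\le p\le n-4$, and $l_{n-1}\le l_{n-2}$ for $n\ge3$. Proposition~\ref{p:three} gives $l_{n-3}\le l_{n-4}$ for $n\ge7$. By symmetry, we obtain the stated inequalities together with $l_1\le l_2$. Since $l_0=0$, unimodality follows for $n\le9$. Conversely, every symmetric unimodal integer vector with $l_0=0$ comes from a regular triangulation, by a construction of Chan; see \cite[Theorem~1.2]{LS}.
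\end{proof}

\begin{example}
We have shown that a generic linear form is injective on $L^s$ whenever $s\le3$ and $n\ge2s+1$. An example from \cite{LS} shows that in characteristic $2$ this does not extend to $s=4$. Let $\Gamma$ be the join of three triangles, each subdivided by one interior vertex, so that $n=9$. Then $L\cong K[x,y,z]/(x^2,y^2,z^2)$, with generator in degree $3$. Every linear form acts with square zero, so none is injective on $L^4$.
\end{example}

\section{Ehrhart theory}\label{s:ehrhart}

In this section, we prove a refinement of Theorem~\ref{t:C}. The idea of coning off the boundary from an interior lattice point is taken from Hibi \cite{Hib} and Stapledon \cite{Stap}. For simplices, a related comparison appears in \cite[Proposition~2.15]{BBCHV}.

Let $P\subseteq\R^d$ be a $d$-dimensional lattice polytope. For every lattice subdivision $\cS$ of $P$, we have \cite[Lemma~7.12]{KS}
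\begin{equation}\label{e:sub}
l^*(P;t)=\sum_{F\in\cS}l^*(F;t)\,l_P(\cS,F;t),
\end{equation}
and all the factors have non-negative coefficients. For non-empty $F$, the lower bound theorem \cite[Theorem~7.20]{KS} reads
\begin{equation}\label{e:ks}
l^*(F;t)\ \ge\ \iota(F)\,(t+\dots+t^{\dim F}).
\end{equation}

For a proper face $Q$ of $P$, possibly empty, let $h_Q(t)$ be the $h$-polynomial of the poset $[Q,P)$, and put $e=d-1-\dim Q$. Then $h_Q(t)$ has degree $e$, and its coefficients are positive, symmetric and unimodal \cite{Sta87}. The polynomial $g([Q,P];t)$ is the part of $(1-t)h_Q(t)$ of degree at most $e/2$. So the coefficient of $t^i$ in $h_Q(t)-g([Q,P];t)$ is the smaller of the coefficients of $t^{i-1}$ and $t^i$ in $h_Q(t)$. We write $h_\emptyset(t)=\sum h_it^i$, and recall that $h_1$ is the number of vertices of $P$ minus $d$.

\begin{theorem}\label{t:refined}
If $\iota(P)>0$ and $2\le i\le d-1$, then
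\[
l_i^*\ \ge\ l_1^*-1+\min(h_{i-1},h_i)+\sum_Q\min\{i-1,\ d-i,\ \dim Q,\ d-1-\dim Q\}\,\iota(Q),
\]
where $Q$ runs over the faces of $P$ with $1\le\dim Q\le d-2$.
\end{theorem}

\begin{proof}
Fix an interior lattice point $o$. Let $\cS$ consist of the proper faces $Q$ of $P$ and the pyramids $\hat Q$ over them with apex $o$. The link of $\hat Q$ is the poset $[Q,P)$. The link of $Q$ is the cone over this poset, and has the same $h$-polynomial. No proper face of $P$ is subdivided, so \eqref{e:rec} gives
\[
l_P(\cS,\hat Q;t)=h_Q(t),\qquad l_P(\cS,Q;t)=h_Q(t)-g([Q,P];t).
\]
With $e$ as above, these are at least $1+\dots+t^e$ and $t+\dots+t^e$, respectively. We now collect contributions to the coefficient of $t^i$ in \eqref{e:sub}.

The empty cell contributes $\min(h_{i-1},h_i)$. By \eqref{e:ks}, a face $Q$ with $1\le\dim Q\le d-2$ contributes at least $\iota(Q)$ times the coefficient of $t^i$ in $(t+\dots+t^{\dim Q})(t+\dots+t^e)$. This coefficient is the minimum appearing in the sum. For $Q\ne\emptyset$, the pyramid $\hat Q$ contributes at least $\iota(\hat Q)$, because
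\[
(t+\dots+t^{\dim Q+1})(1+\dots+t^e)\ \ge\ t+\dots+t^d .
\]
Each interior lattice point of $P$ other than $o$ lies in the relative interior of exactly one such pyramid. So together the pyramids contribute at least $l_1^*-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
In Theorem~\ref{t:refined}, we have $\min(h_{i-1},h_i)\ge h_1$, and each $\iota(Q)$ has coefficient at least $1$. Finally, $h_1+\sum_Q\iota(Q)=b(P)-d$.
\end{proof}

\begin{corollary}
If $l_i^*=l_1^*>0$ for some $2\le i\le d-1$, then $P$ is a simplex, and each lattice point on its boundary is a vertex or lies in the relative interior of a facet.
\end{corollary}

\begin{proof}
Theorem~\ref{t:C} forces $b(P)=d+1$.
\end{proof}

\begin{remark}
Since $h_1^*=\#(P\cap\Z^d)-d-1$, Theorem~\ref{t:C} can be written as
\begin{equation}\label{e:hibi}
l_i^*\ \ge\ h_1^*-\sum_{Q\text{ a facet}}\iota(Q).
\end{equation}
By \cite[Lemma~7.3]{KS}, $h^*(P;t)\ge l^*(P;t)+\sum_Ql^*(Q;t)$, with the sum over the facets. Combining this with \eqref{e:ks} and \eqref{e:hibi} gives Hibi's inequalities $h_i^*\ge h_1^*$ for $2\le i\le d-1$. Thus Hibi's bound is already accounted for by the local $h^*$-polynomials of $P$ and its facets.
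\end{remark}

\begin{example}
Let $d\ge3$. In the defining formula
\[
l^*(P;t)=\sum_{Q\subseteq P}(-1)^{d-\dim Q}h^*(Q;t)\,g([Q,P]^*;t),
\]
only $P$ and its facets contribute in degree $d-1$. Hence $l_2^*=l_{d-1}^*=h_{d-1}^*-\sum_Q\iota(Q)$, with the sum over the facets. If $P$ is reflexive, then $h_{d-1}^*=h_1^*$, so \eqref{e:hibi} is an equality for $i=2$. In this case the right-hand side is Batyrev's count of polynomial deformations of the associated Calabi--Yau hypersurface \cite{Bat}.

Equality can also hold for all $i$ at once, with a bound larger than $l_1^*$. Let $P$ be the convex hull of the standard basis vectors and $\pm(1,\dots,1)$. Coning from the origin gives a unimodular triangulation, and $h_\emptyset(t)=1+2t+\dots+2t^{d-1}+t^d$. Therefore
\[
l^*(P;t)=t+2t^2+\dots+2t^{d-1}+t^d ,
\]
while $l_1^*+b(P)-(d+1)=2$.
\end{example}

\end{document}
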